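# Hinčin's theorem for unbounded operator-valued free random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be any tracial von Neumann algebra. We prove that a $B$-valued law is freely infinitely divisible if and only if it is the strong limit of a conditionally infinitesimal array. No boundedness, moment or separability assumption is made. We also determine exactly when the bounded, weak-topology theorem stated by Williams holds. For atomic $B$ it is true, and we remove its boundedness hypothesis. For every other $B$ it is false. The main tool is a rescaling by an element of $B$, after which every affiliated operator has a linearizing transform.

## 1. Introduction

### Setting

Fix a von Neumann algebra $B$ with a faithful normal tracial state $\tau$. A *variable* is a self-adjoint operator $X$ affiliated with a tracial von Neumann algebra $(M,\tau)\supset(B,\tau)$. We write $\tilde M$ for the $*$-algebra of affiliated operators and $E:M\to B$ for the trace-preserving conditional expectation. Variables $X_j$ are *free* if the algebras $W^*(B,X_j)$ are free over $B$. Put
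$$Q_X=(1+iX)^{-1},\qquad K_X=Q_X-1,\qquad v(X)=E(K_X^*K_X)=E\Big(\frac{X^2}{1+X^2}\Big).$$
Both $Q_X$ and $K_X$ are normal contractions, and $Q_X^*=Q_{-X}$.

The *law* of $X$ is the family of *resolvent moments*
$$E(Q_{\pm X}\,b_1\,Q_{\pm X}\cdots b_{N-1}\,Q_{\pm X}),\qquad b_l\in B,$$
with all choices of signs. It determines $(W^*(B,X),\tau,X)$ up to an isomorphism fixing $B$. Sums of free variables therefore define a convolution $\boxplus$ on laws. A law $\mu$ is *infinitely divisible* if for each $k$ there is a law $\nu$ with $\nu^{\boxplus k}=\mu$.

Laws converge *weakly* if their resolvent moments converge weak\*, and *strongly* if these converge in $\|\cdot\|_2$. For $B=\mathbb C$, both notions are the usual weak convergence. For uniformly bounded variables, polynomial approximation lets one use the ordinary moments $E(b_0Xb_1\cdots Xb_m)$ instead.

An *array* is a family $(X_{nj})_{n\ge1,\,j\le k_n}$ whose rows are free, together with self-adjoint shifts $b_n\in\tilde B$. Its *limit* is the limit in law of $S_n=b_n+\sum_jX_{nj}$. It is *infinitesimal* if $\max_j\tau(v(X_{nj}))\to0$, that is, if $X_{nj}\to0$ in measure uniformly in $j$.

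### Previous results

- For $B=\mathbb C$, Bercovici and Pata [BP] proved that the limits of infinitesimal arrays are exactly the infinitely divisible laws, with no moment assumption.
- Belinschi, Popa and Vinnikov [BPV] proved a Hinčin theorem over C\*-algebras. It needs no trace, but assumes identically distributed rows, uniformly bounded sums and norm convergence of moments.
- Williams [W1, Theorem 6.1] treated general rows. His theorem states that, for separable tracial $B$, the weak limit of an infinitesimal array of bounded variables with $\sup_n\|S_n\|<\infty$ has bounded convolution roots of all orders.
- For unbounded variables, Williams [W2] constructed $\boxplus$, and an $R$-transform when $\dim B<\infty$. He showed that the $R$-transform can fail to exist when $\dim B=\infty$, and that the Cauchy transform on the matricial upper half-plane need not determine the law. Infinite divisibility of unbounded $R$-diagonal elements is studied in [KPZ].

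I know of no earlier Hinčin theorem for general unbounded variables, even over $M_2(\mathbb C)$.

### New results

**Definition.** An array is *conditionally infinitesimal* if, for every sequence of positive contractions $c_n\in B$, there are $V_n\in B_+$ such that
$$\tau(V_n)\to0\qquad\text{and}\qquad v(c_nX_{nj}c_n)\le V_n\quad\text{for all }j.$$

By Lemma 2.2, an infinitesimal array has this property in each of the following cases:

1. $B$ is atomic, that is, a finite or countable direct sum of matrix algebras.
2. Each row is identically distributed.
3. The $X_{nj}$ are bounded and $E(X_{nj}^2)\le U_n$ for some $U_n\in B_+$ with $\tau(U_n)\to0$.

**Theorem A.** For any $(B,\tau)$ and any law $\mu$, the following are equivalent.

(i) $\mu$ is infinitely divisible.

(ii) $\mu$ is a strong limit of laws $\nu_n^{\boxplus k_n}$ with $k_n\to\infty$.

(iii) $\mu$ is the strong limit of a conditionally infinitesimal array.

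(iv) $\mu=\mu_1$ for a strongly continuous $\boxplus$-semigroup $(\mu_t)_{t\ge0}$ with $\mu_0=\delta_0$.

Moreover, every law has at most one $k$-th convolution root, and a root of a bounded law is bounded.

**Theorem B.**

(a) If $B$ is atomic, every weak limit of an infinitesimal array is infinitely divisible. The same holds for joint laws of $d$-tuples of variables.

(b) If $B$ is not atomic, there is an infinitesimal array with $b_n=0$ and $\|X_{nj}\|,\|S_n\|\le1$ that converges strongly to a law with no convolution square root.

Thus [W1, Theorem 6.1], as stated in the arXiv version, holds exactly when $B$ is atomic, and then its norm bound is unnecessary. The gap is in [W1, Lemma 3.2], which treats inversion as weakly continuous. Theorem A is a replacement valid for all $B$. Section 7 shows that neither strong convergence nor the contractions $c_n$ can be dropped from it. For $B=\mathbb C$ and $d=2$, Theorem B(a) is a Hinčin theorem for arbitrary non-normal affiliated operators.

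The obstruction found in [W2] is overcome by the following result.

**Theorem C (rescaling).** For each $\varepsilon>0$ one can assign to every law $\mu$ an injective positive contraction $c(\mu)\in B$ such that
$$\|v(c(\mu)\,S\,c(\mu))\|\le\varepsilon\qquad\text{whenever }S\text{ has law }\mu.$$
If $\mu_n\to\mu$ strongly, then $\|c(\mu_n)-c(\mu)\|_2\to0$.

The idea of obtaining roots from subsums of rows is due to Williams [W1]. We use random subsets in place of his Steinitz lemma. The additivity proof in Section 4 follows the resolvent method of Haagerup [H] and Lehner [L]. Theorem C is similar in spirit to Forster's normalization of vector configurations [F].

## 2. Preliminaries

The letter $C$ denotes absolute constants. For $z\in B$, the notation $\operatorname{Re}z>0$ means that $\operatorname{Re}z\ge\lambda$ for some scalar $\lambda>0$. In that case $\|(z+iX)^{-1}\|\le1/\lambda$ for every variable $X$.

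We use standard facts about the measure topology. The algebra $\tilde M$ is a complete topological $*$-algebra. Its injective elements are invertible, and inversion is continuous on them. On bounded sets, convergence in measure is $\|\cdot\|_2$-convergence. The *rank* $\operatorname{rk}x$ is the trace of the support of $x$. It is subadditive, does not increase under multiplication, and satisfies $\|x\|_2\le\|x\|(\operatorname{rk}x)^{1/2}$.

**Variance identity.** Let $\operatorname{Re}w>0$ and $R=(w+iX)^{-1}$. Suppose $g=E(R)$ is invertible in $B$, and put $r=R-g$. Since $\operatorname{Re}R=R^*(\operatorname{Re}w)R=R(\operatorname{Re}w)R^*$,
$$E(r^*(\operatorname{Re}w)r)=g^*\operatorname{Re}(g^{-1}-w)\,g,\qquad E(r(\operatorname{Re}w)r^*)=g\operatorname{Re}(g^{-1}-w)\,g^*.\tag{1}$$

**Two inequalities.** Put $[x]=\max(\|E(x^*x)\|,\|E(xx^*)\|)^{1/2}$. For $x,y\in M$, $d\in B$ and $p\in\{2,\infty\}$,
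$$\|E(xdy)\|_p\le[x]\,\|d\|_p\,\|y\|.\tag{2}$$
For $p=\infty$ this is Cauchy–Schwarz. For $p=2$, use $\|xd\|_2^2=\tau(d^*E(x^*x)d)$. Also,
$$\|E(xy)\|_2\le\|E(xx^*)\|_2^{1/2}\,\|E(y^*y)\|_2^{1/2}.\tag{3}$$
To see this, take the polar decomposition $E(xy)=u|b|$. Then $\|b\|_2^2=\tau(|b|^{1/2}u^*x\cdot y|b|^{1/2})$, and two applications of Cauchy–Schwarz give (3).

**Factorization.** If $A_1,A_2\in\tilde M$ and $(1+A_l)^{-1}=1+x_l$, then
$$1+A_1+A_2=(1+A_1)(1-x_1x_2)(1+A_2),\tag{4}$$
because $(1+A_1)x_1=-A_1$ and $x_2(1+A_2)=-A_2$.

**Lemma 2.1.** Suppose $X_n\to X$ and $X_n'\to X'$ strongly in law.

(a) If $c_n\to c$ in measure, with $c_n,c\in\tilde B$ self-adjoint, then $c_nX_nc_n\to cXc$ strongly in law.

(b) If $X_n,X_n'$ are free and $X,X'$ are free, then $X_n+X_n'\to X+X'$ strongly in law.

*Proof.* The scalar distributions of all these operators converge, so they are tight. Choose a real $\chi_L\in C_0(\mathbb R)$ with $\chi_L(t)=t$ on $[-L,L]$, and apply it to each of $X_n,X_n',c_n$ and their limits. This changes the sums and products, hence their resolvents, by operators whose rank tends to $0$ as $L\to\infty$, uniformly in $n$. Each resolvent moment therefore changes by a uniformly small amount in $\|\cdot\|_2$.

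Since $\chi_L(X)$ is a uniform limit of polynomials in $Q_{\pm X}$, we are reduced to uniformly bounded operators and ordinary moments. Then (a) is clear. Part (b) follows from the moment–cumulant formulas [S], because moments are $\|\cdot\|_2$-Lipschitz in each coefficient on bounded sets. ∎

**Lemma 2.2.** In each of the cases 1–3 of Section 1, an infinitesimal array is conditionally infinitesimal.

*Proof.* For a positive contraction $c$, the generalized singular numbers of $cXc$ are at most those of $X$ [FK]. Hence $\tau(v(cXc))\le\tau(v(X))$, and so $\eta_n:=\max_j\tau(v(c_nX_{nj}c_n))\to0$.

In case 1, let $e_l$ be the minimal central projections, and let $\theta_l$ be the trace of a minimal projection under $e_l$. Take $V_n=\sum_l\min(1,\eta_n/\theta_l)e_l$. Then $\tau(V_n)\to0$ by dominated convergence.

In case 2, take $V_n=v(c_nX_{n1}c_n)$.

In case 3, we have $v(cXc)\le E(cXc^2Xc)\le cE(X^2)c$, so take $V_n=c_nU_nc_n$. ∎

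## 3. Subordination and rescaling

We use Voiculescu's subordination theorem [V2] in the following form. *If $X,X'$ are bounded and free and $\operatorname{Re}z>0$, then the conditional expectation of $(z+i(X+X'))^{-1}$ onto $W^*(B,X)$ equals $(\omega+iX)^{-1}$ for some $\omega\in B$ with $\operatorname{Re}\omega>0$.*

Here $W^*(B,X)$ may be replaced by any larger algebra free from $X'$. Indeed, both expectations kill every reduced word containing a letter from $W^*(B,X')$.

Unbounded extensions under extra hypotheses appear in [BYZ]. We need no extra hypothesis, because we allow $\omega$ to be unbounded. Below, a subscript $\sigma\subset\{1,\dots,k\}$ on an operator denotes the sum over $j\in\sigma$.

**Lemma 3.1.** Let $X_1,\dots,X_k$ be free variables with sum $S$. Let $z\in B$ with $\operatorname{Re}z>0$, and put $R=(z+iS)^{-1}$. Let $E_\sigma$ be the expectation onto $W^*(B,X_j:j\in\sigma)$. Then $f=E(R)^{-1}$ exists in $\tilde B$, and there are $\alpha_j\in\tilde B$ with
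$$\operatorname{Re}\alpha_j\ge0,\qquad\sum_j\alpha_j=f-z,\qquad E_\sigma(R)=(f-\alpha_\sigma+iX_\sigma)^{-1}\quad\text{for all }\sigma.$$
If the $X_j$ have the same law, then the $\alpha_j$ are equal.

*Proof.* First let the $X_j$ be bounded. Then $f\in B$ and $E_\sigma(R)=(\omega_\sigma+iX_\sigma)^{-1}$. Hence
$$iE(X_\sigma R)=E(iX_\sigma E_\sigma(R))=1-\omega_\sigma f^{-1}.$$
So $f-\omega_\sigma=\alpha_\sigma$, where $\alpha_j=iE(X_jR)f$. For the full set $\sigma$ we have $\omega_\sigma=z$. Applying (1) with $w=\omega_{\{j\}}$ gives $\operatorname{Re}\alpha_j\ge0$.

In general, $E_\sigma(R)$ is injective, also for $\sigma=\emptyset$. Indeed, its kernel projection $p$ satisfies
$$\tau(pR^*(\operatorname{Re}z)Rp)=\operatorname{Re}\tau(pE_\sigma(R)p)=0,$$
so $p=0$. Now replace $X_j$ by $X_j^L=X_j1_{[-L,L]}(X_j)$, keeping the same $E_\sigma$. Then $R^L\to R$ in $\|\cdot\|_2$, so $E_\sigma(R^L)^{-1}\to E_\sigma(R)^{-1}$ in measure. Therefore
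$$\alpha_j^L=f^L+iX_j^L-E_{\{j\}}(R^L)^{-1}$$
converges in measure to an element $\alpha_j\in\tilde B$, and all the relations pass to the limit.

If the laws are equal, each permutation of the $X_j$ extends to an automorphism fixing $B$ and $S$. It permutes the $\alpha_j$, so they are equal. ∎

**Proof of Theorem C.** Fix an integer $m\ge\max(2,1/\varepsilon)$. Let $\hat S=S\oplus(-S)$, affiliated with $M\oplus M$, with $B$ embedded diagonally and equal weights on the summands. Its law is the average of the laws of $S$ and $-S$.

Let $T$ be the sum of $m$ free copies of $\hat S$. Since $T$ and $-T$ have the same law,
$$g:=E((m+iT)^{-1})=E\big(m(m^2+T^2)^{-1}\big)$$
is positive and injective. Lemma 3.1 with $z=m$ gives $\alpha_j=g^{-1}/m-1$, and hence
$$E((y+i\hat S)^{-1})=g,\qquad\text{where }y=1+(1-\tfrac1m)g^{-1}\ge1.$$

Put $c=y^{-1/2}$. Then $(y+i\hat S)^{-1}=c\,Q_{c\hat Sc}\,c$. Taking expectations and real parts gives $c(1-v(cSc))c=g$. Thus $1-v(cSc)=yg=g+1-\frac1m$, that is,
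$$v(cSc)=\tfrac1m-g\le\varepsilon.$$

Finally, $c=\big(g/(g+1-\frac1m)\big)^{1/2}$ is a continuous function of $g$, and $g$ depends continuously on $\mu$ by Lemma 2.1(b). ∎

## 4. A linearizing transform

Let $D_r=\{z\in B:\|z-1\|\le r\}$ and $g_X(z)=E((z+iX)^{-1})$. By the resolvent identity, $g_X$ is $4$-Lipschitz for $\|\cdot\|_2$ on $D_{1/2}$.

**Lemma 4.1.** There is an absolute constant $C_0\ge40$ with the following property. If $\eta=\|v(X)\|^{1/2}\le1/(8C_0)$, then $H_X(z)=g_X(z)^{-1}-z$ is defined on $D_{1/2}$ and has norm at most $C_0\eta$. It is $C_0\eta$-Lipschitz there for both $\|\cdot\|$ and $\|\cdot\|_2$.

*Proof.* Put $R(z)=(z+iX)^{-1}$ and $\rho(z)=R(z)-z^{-1}$. On $D_{1/2}$ we have $\|R(z)\|,\|z^{-1}\|\le2$, and
$$\rho(z)=z^{-1}K_X\big(1+(1-z)R(z)\big)=\big(1+R(z)(1-z)\big)K_Xz^{-1}.$$
Thus $[\rho(z)]\le4\eta$, and $e(z)=E(\rho(z))$ has norm at most $4\eta$. With $d=z-z'$, the resolvent identity gives
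$$e(z)-e(z')=-E(\rho(z)\,d\,R(z'))-z^{-1}d\,e(z').$$
By (2), $e$ is $16\eta$-Lipschitz in both norms. The claims follow from $H_X(z)=-z\,e(z)z\,(1+e(z)z)^{-1}$. ∎

Put $\varepsilon_0=(8C_0)^{-2}$, and call $X$ *small* if $\|v(X)\|\le\varepsilon_0$. For small $X$ and $z\in D_{1/4}$, the map $\psi\mapsto H_X(z-\psi)$ is a strict contraction of the ball $\|\psi\|\le1/4$. Its fixed point $\psi_X(z)$ is the unique solution in that ball of
$$g_X(z-\psi_X(z))=z^{-1}.\tag{5}$$
It satisfies $\|\psi_X(z)\|\le C_0\|v(X)\|^{1/2}\le1/8$. Up to a rotation, this is the Voiculescu transform.

To capture the whole law, we allow mixed signs. A *test pair* $(J,z)$ consists of a matrix $J=s\operatorname{diag}(\pm1,\dots,\pm1)\in M_N(\mathbb C)$ with $0<s\le1$, and an element $z\in M_N(B)$ with $\|z-1\|\le1/4$. Give $M_N(B)$ its normalized trace. If $X$ is small, then $X\otimes J$ is small over $M_N(B)$, and we define
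$$\Psi_X(J,z)=\psi_{X\otimes J}(z).$$

**Proposition 4.2.** Let $X$ and all the $X_n$, $X_\lambda$ below be small.

(a) If a variable $X'$, not assumed small, satisfies $g_{X'\otimes J}(z-\Psi_X(J,z))=z^{-1}$ for all test pairs, then $X'$ has the law of $X$. In particular, $\Psi_X$ determines the law of $X$.

(b) $X_n\to X$ strongly in law if and only if $\Psi_{X_n}\to\Psi_X$ pointwise in $\|\cdot\|_2$.

(c) If $X_1,X_2$ are free, then for all test pairs
$$g_{(X_1+X_2)\otimes J}\big(z-\Psi_{X_1}(J,z)-\Psi_{X_2}(J,z)\big)=z^{-1}.$$
So $\Psi_{X_1+X_2}=\Psi_{X_1}+\Psi_{X_2}$ whenever $X_1+X_2$ is also small.

(d) Suppose a net $\Psi_{X_\lambda}$ converges pointwise in $\|\cdot\|_2$ to a function $\Psi$, and $\|\Psi(s,1)\|_2\to0$ as $s\to0$ (here $N=1$). Then $\Psi=\Psi_Z$ for a small variable $Z$.

*Proof.* (a) Every $w\in M_N(B)$ with $\|w-1\|\le1/8$ has the form $z-\Psi_X(J,z)$: take $z=w+H_{X\otimes J}(w)$. So $g_{X'\otimes J}(w)=g_{X\otimes J}(w)$.

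Take $s=1$ and $w=1-\sum_lb_l\otimes e_{l,l+1}$, where the $e_{l,l+1}$ are matrix units and $\|b_l\|\le1/8$. The $(1,N)$ entry of $g_{X\otimes J}(w)$ is the resolvent moment with coefficients $b_l$ and the signs of $J$. Hence all resolvent moments agree.

(b) Fix $(J,z)$. Write $\psi_n,\psi,H_n,H$ for the objects attached to $X_n\otimes J$ and $X\otimes J$, and put $w=z-\psi$. Then
$$\psi_n-\psi=\big(H_n(z-\psi_n)-H_n(w)\big)+\big(H_n(w)-H(w)\big).$$
The first bracket has $\|\cdot\|_2$-norm at most $\frac18\|\psi_n-\psi\|_2$. So $\psi_n\to\psi$ if and only if $H_n(w)\to H(w)$, that is, if and only if $g_{X_n\otimes J}(w)\to g_{X\otimes J}(w)$.

Strong convergence implies the last condition, by Lemma 2.1(a) and the series
$$(w+iA)^{-1}=\sum_{m\ge0}(Q_A(1-w))^mQ_A.\tag{6}$$
The converse follows by choosing $w$ as in (a).

(c) Freeness passes to matrix amplifications, so it suffices to treat $J=1$. Put $\psi_l=\psi_{X_l}(z)$ and $A_l=z^{-1}(iX_l-\psi_l)$. Then $(1+A_l)^{-1}=1+x_l$, where
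$$x_l=\big((z-\psi_l+iX_l)^{-1}-z^{-1}\big)z.$$
We have $E(x_l)=0$ and $\|x_l\|\le4$. The bound on $[\rho]$ in Lemma 4.1 gives $[x_l]\le5\sqrt{\varepsilon_0}$.

On the $L^2$-space of the amalgamated free product, let $P$ project onto the closed span of the reduced words that begin in $W^*(B,X_2)$. For $\xi$ in the range of $P$, freeness gives $\|x_1\xi\|^2=\langle E(x_1^*x_1)\xi,\xi\rangle$. Thus $\|x_1P\|\le[x_1]$. In the same way, $\|x_2^*(1-P)\|\le[x_2]$. Therefore
$$\|x_1x_2\|\le[x_1]\|x_2\|+\|x_1\|[x_2]\le40\sqrt{\varepsilon_0}<1.$$
By (4),
$$(1+A_1+A_2)^{-1}=\sum_{m\ge0}(1+x_2)(x_1x_2)^m(1+x_1).$$
After expansion, every term other than $1$ is an alternating product of elements of expectation zero. So the expectation is $1$, which is the claim.

(d) For small $X$, equation (5) gives
$$\tau(v(sX))=\operatorname{Re}\tau\big(g_{sX}(1-\psi_{sX}(1))-g_{sX}(1)\big)\le4\|\Psi_X(s,1)\|_2.$$
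Form the tracial ultraproduct of the ambient algebras along an ultrafilter containing the tails of the net. It contains $B$, and $E((x_\lambda))$ is the weak\* limit of $E(x_\lambda)$.

Let $Q=(Q_{X_\lambda})$. Then $2Q-1$ is unitary. For every $s$, the kernel projection of $Q$ has trace at most $\lim_\lambda\tau(v(sX_\lambda))\le4\|\Psi(s,1)\|_2$, so it is zero. Hence $Q=Q_Z$ for a variable $Z$. Since $v(Z)$ is the weak\* limit of $v(X_\lambda)$, the variable $Z$ is small. Continuous functional calculus gives $Q_{\pm sZ}=(Q_{\pm sX_\lambda})$.

Put $w=z-\Psi(J,z)$. By (6), $g_{Z\otimes J}(w)$ is the weak\* limit of $g_{X_\lambda\otimes J}(w)$. Moreover,
$$\|g_{X_\lambda\otimes J}(w)-z^{-1}\|_2\le4\|\Psi_{X_\lambda}(J,z)-\Psi(J,z)\|_2\to0.$$
So $g_{Z\otimes J}(w)=z^{-1}$, and uniqueness in (5) gives $\Psi_Z=\Psi$. ∎

## 5. Centering without moments

**Lemma 5.1.** Any two variables in the same algebra satisfy
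$$\|K_{X_1+X_2}-K_{X_1}-K_{X_2}\|_2\le9\|K_{X_1}K_{X_2}\|_2.$$

*Proof.* Write $K_l=K_{X_l}$ and $\theta=\|K_1K_2\|_2$. By normality, $\|K_2K_1\|_2=\theta$. By (4),
$$Q_{X_1+X_2}=Q_{X_2}(1-K_1K_2)^{-1}Q_{X_1}\quad\text{in }\tilde M.$$
Let $T=K_1K_2\,1_{[0,1/2]}(|K_1K_2|)$. Then $\|T\|\le\frac12$, $\|T\|_2\le\theta$ and $\operatorname{rk}(K_1K_2-T)\le4\theta^2$.

Put $W=Q_{X_2}(1-T)^{-1}Q_{X_1}$. The difference $Q_{X_1+X_2}-W$ has norm at most $3$ and rank at most $4\theta^2$, so its $\|\cdot\|_2$-norm is at most $6\theta$. Also $\|W-Q_{X_2}Q_{X_1}\|_2\le2\theta$. Finally, $Q_{X_2}Q_{X_1}=1+K_1+K_2+K_2K_1$. ∎

Fix $\delta=\min(10^{-4},\varepsilon_0/16)$. Call a variable $Y$ *centered with parameter* $h\in B$ if
$$0\le h\le\delta\qquad\text{and}\qquad E((1-h+iY)^{-1})=1.$$
The parameter $h$ plays the role of a truncated variance.

**Lemma 5.2.** Let $Y$ be centered with parameter $h$.

(a) $v(Y)\le6h$. If $a=a^*\in B$ and $\|a\|\le\delta$, then $Y+a$ is small and $\Psi_{Y+a}(J,z)=\Psi_Y(J,z)+ia\otimes J$.

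(b) $\|\Psi_Y(J,z)\|_2\le C\|h\|_2$ for all test pairs.

(c) For every self-adjoint $a\in\tilde B$, however large, $\tau(h^2)\le4\,\tau(h\,v(Y+a))$.

*Proof.* Put $x=(1-h+iY)^{-1}-1$, so that $E(x)=0$. By (1), $E(x^*(1-h)x)=h$, whence
$$h\le E(x^*x)\le2h.\tag{7}$$
The resolvent identity gives $x-K_Y=Q_Yh(1+x)$. Therefore
$$E(|x-K_Y|^2)\le h^2+E(x^*h^2x)\le2\delta h.\tag{8}$$

(a) By (7) and (8), $v(Y)\le4h+4\delta h\le6h$. Since $\|K_{Y+a}-K_Y\|\le\|a\|$,
$$\|v(Y+a)\|^{1/2}\le\sqrt{6\|h\|}+\|a\|\le\sqrt{\varepsilon_0}.\tag{9}$$
The formula for $\Psi_{Y+a}$ follows from uniqueness in (5).

(b) Write $J=sJ_0$ and $A=Y\otimes J_0$, and identify $h$ with $h\otimes1$. Taking adjoints shows that $-Y$ is centered with parameter $h$, and hence so is $A$. Put
$$x_0=(1-h+iA)^{-1}-1,\qquad\psi=\Psi_Y(J,z),\qquad R=(z-\psi+isA)^{-1},\qquad r=R-z^{-1}.$$
The element $d=z-\psi-s(1-h)$ has norm at most $3$, and the resolvent identity reads
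$$Rd(1+x_0)=1+x_0-sR.$$
Apply $E$ and multiply on the left by $z$. This gives
$$\psi=sh+zE(r\,d\,x_0).$$
By (1), $E(rr^*)\le2z^{-1}(\operatorname{Re}\psi)(z^{-1})^*$. Together with (3) and (7), this yields
$$\|\psi\|_2\le\|h\|_2+C\|\psi\|_2^{1/2}\|h\|_2^{1/2},$$
and (b) follows.

(c) Put $\beta=\|K_ah^{1/2}\|_2$ and $\gamma=\|h\|_2$. Since $K_a\in B$ and $E(x)=0$, inequality (7) gives
$$\|(x+K_a)h^{1/2}\|_2^2\ge\beta^2+\gamma^2.$$
By (8), $\|(x-K_Y)h^{1/2}\|_2\le\sqrt{2\delta}\,\gamma$.

By (a) and normality of $K_a$, we have $\|K_YK_a\|_2^2=\tau(K_a^*v(Y)K_a)\le6\beta^2$. So Lemma 5.1 gives
$$\|(K_{Y+a}-K_Y-K_a)h^{1/2}\|_2\le9\sqrt{6\delta}\,\beta.$$
Combining the three estimates,
$$\tau(h\,v(Y+a))^{1/2}=\|K_{Y+a}h^{1/2}\|_2\ge(1-24\sqrt\delta)\sqrt{\beta^2+\gamma^2}\ge\gamma/2.\qquad∎$$

Put $\varepsilon_1=(\delta/C_0)^2\le\varepsilon_0$. The next lemma says that a sufficiently small free sum has summable truncated variances.

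**Lemma 5.3.** Let $X_1,\dots,X_k$ be free, let $b=b^*\in\tilde B$, and suppose that $S=b+\sum_jX_j$ satisfies $\|v(S)\|\le\varepsilon_1$. Then there are variables $Y_j$ with $X_j-Y_j\in\tilde B$, elements $h_j\in B_+$, and $a=a^*\in B$ such that
$$S=a+\sum_jY_j,\qquad\|a\|\le\delta,\qquad\sum_jh_j\le\delta,$$
and every subsum $Y_\sigma$ is centered with parameter $h_\sigma$.

If $b=0$ and the $X_j$ have the same law, then the $h_j$ are equal and $X_j=Y_j+a/k$.

*Proof.* Absorb $b$ into $X_1$. Apply Lemma 3.1 at $z=1-\psi_S(1)$. By (5), $f=1$. So $\sum_j\alpha_j=\psi_S(1)$, which has norm at most $\delta$.

Put $h_j=\operatorname{Re}\alpha_j$, $Y_j=X_j-\operatorname{Im}\alpha_j$ and $a=\operatorname{Im}\psi_S(1)$. Then $E_\sigma(R)=(1-h_\sigma+iY_\sigma)^{-1}$, and its expectation is $E(R)=1$. The last assertion holds because the $\alpha_j$ are then equal. ∎

## 6. Proof of Theorem A

We use Theorem C with $\varepsilon=\varepsilon_1$. The implications (iv)⇒(i)⇒(ii) are immediate.

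For the other two, let $S_n=b_n+\sum_jX_{nj}$ converge strongly in law to a variable $S$ with law $\mu$. Let $c_n$ and $c$ be the contractions assigned to the laws of $S_n$ and $S$. Put
$$S_n'=c_nS_nc_n,\qquad S'=cSc,\qquad X'_{nj}=c_nX_{nj}c_n.$$
By Theorem C and Lemma 2.1, $S_n'\to S'$ strongly in law. Hence $\Psi_{S_n'}\to\Psi_{S'}$ pointwise in $\|\cdot\|_2$.

Lemma 5.3 gives
$$S_n'=a_n+\sum_jY_{nj},\qquad X'_{nj}-Y_{nj}\in\tilde B,$$
where $Y_{nj}$ is centered with parameter $h_{nj}$ and $\sum_jh_{nj}\le\delta$.

**(ii)⇒(iii).** Here $b_n=0$ and the rows are identically distributed. By Lemma 5.3 and (9),
$$\|v(X'_{n1})\|^{1/2}\le\sqrt{6\delta/k_n}+\delta/k_n\to0.$$
Since $c_n^{-1}\to c^{-1}$ in measure, $X_{n1}=c_n^{-1}X'_{n1}c_n^{-1}$ tends to $0$ in measure. The array is therefore infinitesimal, and Lemma 2.2 applies.

**(iii)⇒(iv).** Choose $V_n$ for the sequence $c_n$, as in the definition of conditional infinitesimality. By Lemma 5.2(c),
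$$\sum_j\|h_{nj}\|_2^2\le4\sum_j\tau(h_{nj}\,v(X'_{nj}))\le4\sum_j\tau(h_{nj}V_n)\le4\delta\,\tau(V_n)\to0.\tag{10}$$

Fix $t\in[0,1]$. For $\sigma\subset\{1,\dots,k_n\}$, put $Z_{n,\sigma}=ta_n+\sum_{j\in\sigma}Y_{nj}$. These variables, and all subsums of the $Y_{nj}$, are small by Lemmas 5.3 and 5.2(a). Proposition 4.2(c) and Lemma 5.2(a) give
$$\Psi_{Z_{n,\sigma}}(J,z)=ita_n\otimes J+\sum_{j\in\sigma}\Psi_{Y_{nj}}(J,z).$$

Choose $\sigma$ at random, including each index independently with probability $t$. The mean of the last expression is $t\Psi_{S_n'}(J,z)$. By Lemma 5.2(b) and (10), its variance satisfies
$$\mathbb E_\sigma\big\|\Psi_{Z_{n,\sigma}}(J,z)-t\Psi_{S_n'}(J,z)\big\|_2^2=t(1-t)\sum_j\|\Psi_{Y_{nj}}(J,z)\|_2^2\le C\tau(V_n).$$
Summing over any finite set of test pairs, we see that $t\Psi_{S'}$ can be approximated on that set, as closely as we wish, by some $\Psi_{Z_{n,\sigma}}$. So $t\Psi_{S'}$ is the pointwise limit of a net of transforms of small variables.

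As $s\to0$, we have $sS'\to0$ in measure, so $\|\Psi_{S'}(s,1)\|_2\to0$ by Proposition 4.2(b). Proposition 4.2(d) now provides a small variable $Z_t$ with
$$\Psi_{Z_t}=t\,\Psi_{S'}.$$

Let $\lambda_t$ be the law of $Z_t$. By Proposition 4.2(a), $\lambda_0=\delta_0$ and $\lambda_1$ is the law of $S'$. By parts (a) and (c), $\lambda_t\boxplus\lambda_{t'}=\lambda_{t+t'}$ when $t+t'\le1$. By part (b), $t\mapsto\lambda_t$ is strongly continuous.

Let $\mu_t$ be the law of $c^{-1}Z_tc^{-1}$. This operation preserves freeness and sums, and it preserves strong convergence by Lemma 2.1(a). So $(\mu_t)_{0\le t\le1}$ is a strongly continuous partial semigroup with $\mu_1=\mu$. Extend it by setting $\mu_t=\mu_{t/m}^{\boxplus m}$ for any positive integer $m\ge t$.

**Uniqueness of roots.** Let $S=X_1+\dots+X_k$, with free and identically distributed summands. Let $c$ be the contraction assigned to the law of $S$. By Lemmas 5.3 and 5.2(a), all subsums of the $cX_jc$ are small. Hence $\Psi_{cX_1c}=\frac1k\Psi_{cSc}$. This determines the law of $cX_1c$, and so that of $X_1$.

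**Boundedness of roots.** Suppose also that $S$ is bounded, and apply Lemma 3.1 with $z=1$. Since $\operatorname{Re}R\ge(1+\|S\|^2)^{-1}$, both $f$ and $E_{\{1\}}(R)^{-1}$ are bounded. Therefore so is
$$iX_1=E_{\{1\}}(R)^{-1}-f+(f-1)/k.\qquad∎$$

## 7. Proof of Theorem B, and sharpness

**Proof of Theorem B(a).** On bounded subsets of an atomic $B$, the weak\* and $\|\cdot\|_2$ topologies coincide. So weak convergence of laws is strong convergence, and Lemma 2.2 and Theorem A apply.

For $d$-tuples, laws are defined by the mixed resolvent moments of the coordinates, and infinitesimality is required in each coordinate. Replace each tuple by the corresponding diagonal matrix, which is a variable over the atomic algebra $M_d(B)$. By the one-variable case, the limit has the law of a sum $Z_1+\dots+Z_k$ of identically distributed variables that are free over $M_d(B)$.

The ambient algebra has the form $M_d(M)$ with $B\subset M$. The tuples of diagonal entries of the $Z_l$ are identically distributed and free over $B$, and their sum has the required joint law. ∎

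**Lemma 7.1.** If $E(S)=0$ and $S^2=e$ is a nonzero projection in $B$, then the law of $S$ has no convolution square root.

*Proof.* Suppose $S=X_1+X_2$, with free and identically distributed summands. Compressing everything by $e$, we may assume $e=1$. For scalar $y>0$ we have $E((y+iS)^{-1})=y/(y^2+1)$. Lemma 3.1 then gives
$$E\big((y+\tfrac1{2y}+iX_1)^{-1}\big)=\frac y{y^2+1}.$$
The left side is the same for $y=1$ and $y=\frac12$. The right side equals $\frac12$ and $\frac25$ respectively, a contradiction. ∎

**Proof of Theorem B(b).** Since $B$ is not atomic, it contains a nonzero projection $e$ with successively refining partitions
$$e=\sum_{j\le2^n}p_{nj},\qquad\tau(p_{nj})=2^{-n}\tau(e).$$
Let $u_1,u_2,\dots$ be self-adjoint unitaries of trace zero, free over $\mathbb C$, in a tracial algebra $\mathcal N$. Put
$$X_{nj}=p_{nj}\otimes u_j\in B\,\bar\otimes\,\mathcal N.$$
Each row is free over $B$, and $\|X_{nj}\|_2^2\le2^{-n}$. Also $S_n^2=e$ and $E(S_n)=0$.

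Let $P_n(b)=\sum_jp_{nj}bp_{nj}$. For $m\ge2$, the $B$-valued free cumulants of $S_n$ are
$$\kappa_m(S_nb_1,\dots,S_nb_{m-1},S_n)=\kappa_m(u_1)\,P_n(b_1)\cdots P_n(b_{m-1}).\tag{11}$$
The $P_n$ are norm contractions. They also form a decreasing sequence of orthogonal projections on $L^2(B)$, so they converge strongly there. By the moment–cumulant formula, all moments of $S_n$ converge in $\|\cdot\|_2$.

The limit is the law of $S=(S_n)$ in an ultrapower. It satisfies $S^2=e$ and $E(S)=0$, so Lemma 7.1 applies. ∎

For $B=L^\infty[0,1]$ and $e=1$, every $S_n$ in this example has exactly the symmetric Bernoulli law.

**Example 7.2: weak convergence does not suffice in Theorem A.** Take $B=L^\infty[0,1]$ and $X_{nj}=0$, and let $b_n$ be the Rademacher functions. The array is conditionally infinitesimal. It converges weakly to the symmetric Bernoulli law, which has no square root by Lemma 7.1.

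**Example 7.3: the contractions $c_n$ cannot be omitted.** In the proof of Theorem B(b), let $B$ be a $\mathrm{II}_1$ factor and $e=1$. For $j\ge2$, choose a partial isometry $y_{nj}\in B$ from $p_{nj}$ onto $p_{n1}$, and put
$$X'_{nj}=(p_{nj}+ny_{nj})(p_{nj}+ny_{nj})^*\otimes u_j.$$
The support of $X'_{nj}$ is a projection of $B$ within norm distance $1/n$ of $p_{n1}$. So $v(X'_{nj})\le p_{n1}+1/n$, and the defining condition holds for $c_n=1$.

However, $\sum_{j\ge2}X'_{nj}-S_n$ has zero compression to $1-p_{n1}$, so its rank is at most $2^{1-n}$. The new array therefore has the same strong limit, which is not infinitely divisible.

**Example 7.4: the other meaning of "weak".** We have read the weak topology of [W1] as weak\*, as its use of Alaoglu's theorem requires. The statement also fails for the topology $\sigma(B,B^*)$.

Let $B$ be the tracial free product of the algebras $A_n=\mathbb C^n$, where $A_n$ has minimal projections $p_{nj}$ of trace $1/n$. Let $P_n$ now be the expectation onto $A_n$.

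By Voiculescu's inequality [V1], a sum of $m$ free self-adjoint contractions of trace zero has norm at most $1+2\sqrt m$. Applying this along subsequences shows the following: if $y_n\in A_n$ is bounded and $\|y_n\|_2\to0$, then $\phi(y_n^*y_n)\to0$ for every state $\phi$ on $B$. The spaces $A_n\ominus\mathbb C$ are mutually orthogonal. It follows that $P_n(x_n)\to\tau(x)$ strongly in $B^{**}$ whenever $x_n\to x$ boundedly in $\|\cdot\|_2$.

Put $X_{nj}=p_{nj}\otimes u$ in $B*_{A_n}(A_n\otimes\mathbb C^2)$, where $u=(1,-1)$ has trace zero. By [NSS], the $B$-valued cumulants of a family free from $B$ over $A_n$ are its $A_n$-valued cumulants, with $P_n$ applied to the coefficients. Hence each row is free over $B$, and (11) holds with the new $P_n$.

All moments of $S_n$ therefore converge in $\sigma(B,B^*)$. Also $\max_j\phi(p_{nj})\to0$ for every state $\phi$. By Cauchy–Schwarz, the laws of $X_{nj}$ then tend to $\delta_0$ in that topology, uniformly in $j$. The limit of the array again satisfies the hypotheses of Lemma 7.1.
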